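\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\title{On the recurrence of causal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Durhuus, Jonsson and Wheater that the uniform infinite causal triangulation and its two reduced versions are almost surely recurrent. An inequality between two binomial coefficients shows that, at every finite area, the mean length of the $k$th cycle is at most $2k+1$. The function $\log\log(\mathrm{height}+e)$ therefore has finite mean Dirichlet energy in the limit, and this is the whole argument. It requires no description of the limiting measure, no branching processes and no tail estimates. With one more expectation value we also recover the Hausdorff dimension of these ensembles and the spectral dimension of the reduced ones.
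\end{abstract}

\section{Introduction}

Diffusion is one of the main probes of the large scale geometry of a random graph, and the first thing to ask about it is whether the walker is certain to come back. For the graphs used to discretize quantum gravity the answer is not obvious, since they are irregular and their vertex degrees are unbounded. Here we consider the causal triangulations of Ambj\o rn and Loll \cite{AL}. These consist of a sequence of cycles, representing space at successive times, with triangles filling the gaps between them. Letting the area of a uniformly chosen causal triangulation tend to infinity gives the uniform infinite causal triangulation; see \cite{review} for a survey.

Durhuus, Jonsson and Wheater \cite[Theorem 5]{DJW} proved that in this graph, and in two reduced models obtained by collapsing its cycles, the resistance from the root to infinity is almost surely infinite, so that random walk is recurrent. Their proof identifies the limit with a conditioned Galton--Watson tree by means of a limit theorem from \cite{DJW07}. It then computes the exact distribution of the number of triangles in a slice, turns this into an almost sure envelope by the Borel--Cantelli lemma, and applies the Nash-Williams criterion. Curien, Hutchcroft and Nachmias \cite{CHN}, who also start from the conditioned tree, extended recurrence to causal maps built from any critical offspring law of finite variance and proved that the spectral dimension is $2$. The argument closest to ours is in the work of Kelbert, Suhov and Yambartsev \cite{KSY} on the Mermin--Wagner theorem. They show that a function growing like $\log\log$ of the height has finite energy, using the size-biased branching process, a martingale variance estimate and Kronecker's lemma.

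All these arguments first describe the infinite random graph and then estimate its growth. We make the only estimate at finite area, where it is a matter of counting, and it passes to the limit whatever that limit may be. The tools are not new. The formula behind Lemma~\ref{mean} is classical in the enumeration of trees \cite{DZ,MM}, the test function is essentially that of \cite{KSY}, and the device of averaging in Dirichlet's principle appears, for example, in Benjamini, Gurel-Gurevich and Lyons \cite{BGL}. Our contribution is to observe that together they make the rest of the earlier proofs unnecessary.

Section~\ref{ensembles} defines the ensembles and proves the counting lemma. To keep the paper self-contained it includes proofs of the standard bijection with trees and of the existence of the limit. Recurrence is proved in Section~\ref{recurrence}, which quotes only textbook facts about electrical networks. Sections~\ref{hausdorff} and~\ref{spectral} are not needed for recurrence; they give short proofs of the results of \cite{DJW} on the dimensions of these ensembles. We end with some comments on the scope of the method.

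\section{The ensembles}\label{ensembles}

\subsection{Planar trees}

A \emph{planar tree} is a rooted tree in which the children of each vertex are linearly ordered; it may consist of the root alone. The \emph{height} of a vertex in a rooted graph is its distance from the root, and $l_k$ denotes the number of vertices of height $k$. Let $\cT_N$ be the set of planar trees with $N$ edges.

Let $F(l,M)$ be the number of sequences of $l\ge1$ planar trees with $M$ edges in total, so that $|\cT_N|=F(1,N)$. This is the ballot number
\begin{equation}\label{ballot}
F(l,M)=\frac{l}{2M+l}\binom{2M+l}{M}.
\end{equation}
To see this, walk round each tree in turn, recording $+1$ for a step away from the root and $-1$ for a step towards it, and add a $-1$ after each tree. This \emph{contour coding} is a bijection onto the paths of $m=2M+l$ steps $\pm1$ which start at $l$ and first reach $0$ at the last step. By the reflection principle there are $\binom{m-1}{M}-\binom{m-1}{M-1}=\frac lm\binom mM$ of them.

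\begin{lemma}\label{mean}
For all $N$ and $k$, the average of $l_k$ over $\cT_N$ is at most $2k+1$.
\end{lemma}

\begin{proof}
We may assume $k\le N$. Mark a vertex of height $k$ in a tree of $\cT_N$ and cut the tree along the path from the root to that vertex. Each of the first $k$ vertices of the path carries one planar tree to the left of the path and one to the right, and the marked vertex carries the tree of its descendants. These are $2k+1$ arbitrary planar trees with $N-k$ edges in total, and they determine the marked tree. By \eqref{ballot} the average is therefore
\[
\frac{F(2k+1,N-k)}{F(1,N)}=(2k+1)\,\binom{2N+1}{N-k}\Big/\binom{2N+1}{N}\le 2k+1. \qedhere
\]
\end{proof}

\subsection{Causal triangulations and their trees}

A \emph{causal triangulation} is a planar graph with a root vertex $S_0$, surrounded by a finite or infinite sequence of nested disjoint cycles $S_1,S_2,\dots$. Cycles of length one or two are allowed. The \emph{slice} between $S_k$ and $S_{k+1}$ is divided into triangles, each having its base on one of the two and its apex on the other. One edge at the root is marked, and graphs related by an orientation preserving homeomorphism are identified. The vertices of $S_k$ are exactly those of height $k$. Going round a slice, triangles alternate with edges joining $S_k$ to $S_{k+1}$, so the number $L_k$ of such edges is
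\begin{equation}\label{L}
L_0=l_1,\qquad L_k=l_k+l_{k+1}\quad(k\ge1).
\end{equation}
Let $\cC_N$ be the set of causal triangulations with $N\geq 1$ vertices besides the root. In \cite{DJW} a triangle is glued to each edge of the last cycle, which makes the area exactly $2N$. These extra triangles carry no information and we leave them out.

We recall the correspondence with trees \cite{MYZ,KY,DJW}. Go clockwise round each slice of $G$ and keep an edge if the triangle following it has its base on the outer cycle. Delete the other edges of the slices, and the edges of the cycles. Every vertex of $S_{k+1}$ keeps exactly one edge to $S_k$, so we obtain a spanning tree $\beta(G)$ with the same heights as $G$. It is ordered by the embedding, with the marked edge leading to the last child of the root.

Conversely, draw a planar tree with its vertices of height $k$ on the circle of radius $k$, and add the arcs of these circles as edges. A face between two circles is bounded by two clockwise consecutive tree edges $a,a'$ (possibly the same edge), one outer arc and $j\ge0$ inner arcs. Exactly one way of triangulating it agrees with the rule above, namely by $j$ diagonals from the outer end of $a'$. Hence $\beta$ is a bijection. It maps $\cC_N$ onto $\cT_N$ and preserves every $l_k$. Moreover the ball $B_n(G)$, spanned by the vertices of height at most $n$, and the ball $B_n(\beta(G))$ determine each other.

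\subsection{The infinite limit and the reduced models}

Let $\rho_N$ be the uniform distribution on $\cC_N$, which we identify with $\cT_N$. The \emph{uniform infinite causal triangulation} is the limit $\rho$ of $\rho_N$ as $N\to\infty$, in the sense that the law of $B_n$ converges for each $n$. The next statement is well known (see \cite{DJW,SYZ}) and serves to show that this definition makes sense. Formula \eqref{law} plays no part in the proof of recurrence.

\begin{proposition}\label{limit}
The limit $\rho$ exists and is concentrated on infinite triangulations. If $t$ is a planar tree of height $n\geq1$ with $v$ edges and $l$ vertices of height $n$, then
\begin{equation}\label{law}
\rho(B_n=t)=l\,2^{\,l-1-2v}.
\end{equation}
\end{proposition}

\begin{proof}
A tree with $B_n=t$ is obtained by attaching $l$ trees to the top vertices of $t$. Thus $\rho_N(B_n=t)=F(l,N-v)/F(1,N)$, which tends to $l\,2^{\,l-1-2v}$ by \eqref{ballot}. If $t$ has height less than $n$, the probability vanishes for large $N$. By Lemma~\ref{mean} the mean number of edges of the tree $B_n$ is at most $n(n+2)$ for all $N$, so its laws are tight. They therefore converge in total variation to the probability distribution \eqref{law}. These limits are consistent as $n$ varies, and Kolmogorov's extension theorem gives $\rho$.
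\end{proof}

The reduced models of \cite{DJW} are multigraphs on $\{0,1,2,\dots\}$ rooted at $0$. They are obtained from a triangulation with law $\rho$ by contracting each $S_k$ to a single vertex, which we still call $S_k$. In the ensemble $\mathrm R$ all the edges between different cycles are retained, so the number $L_k$ of edges from $k$ to $k+1$ is given by \eqref{L}. In the ensemble $\mathrm R'$ only the edges of $\beta(G)$ are retained, so $L_k=l_{k+1}$. In all three ensembles $l_k$ refers to the underlying triangulation, and $\av{\cdot}$ denotes expectation under $\rho$.

The law of $l_k$ under $\rho_N$ converges to its law under $\rho$. Lemma~\ref{mean} and Fatou's lemma therefore give, in all three ensembles,
\begin{equation}\label{key}
\av{l_k}\le 2k+1,\qquad \av{L_k}\le 4(k+1).
\end{equation}

\section{Recurrence}\label{recurrence}

Simple random walk leaves a vertex along a uniformly chosen incident edge, and it is \emph{recurrent} if it returns to the root with probability $1$. Give every edge unit resistance and let $R_n$ be the effective resistance between the root and $S_n$. The increasing limit of $R_n$ is the resistance from the root to infinity. (In \cite{DJW} the resistance is measured to an extra vertex joined to all of $S_n$, which can only make it larger.) We use two standard facts \cite[Chapter 2]{LP}. The first is Dirichlet's principle,
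\begin{equation}\label{dirichlet}
\frac1{R_n}=\min\bigl\{\cE(f): f=0\text{ at the root},\ f=1\text{ at heights}\ge n\bigr\},
\qquad \cE(f)=\sum_{\text{edges }uw}\bigl(f(u)-f(w)\bigr)^2 .
\end{equation}
The second is that a walk started at the root, whose degree is $L_0$, reaches $S_n$ before returning with probability $1/(L_0R_n)$. In particular the walk is recurrent if $R_n\to\infty$.

\begin{theorem}\label{main}
In the uniform infinite causal triangulation and in the ensembles $\mathrm R$ and $\mathrm R'$, the effective resistance from the root to infinity is almost surely infinite, and simple random walk is almost surely recurrent.
\end{theorem}

\begin{proof}
Let $f$ take the value $\varphi(k)=\log\log(k+e)$ on $S_k$. Edges within a cycle contribute nothing to $\cE(f)$, and $0\le\varphi(k+1)-\varphi(k)\le\varphi'(k)$ by concavity. Hence, by \eqref{key},
\[
\av{\cE(f)}\le\sum_{k\ge0}\av{L_k}\varphi'(k)^2\le\sum_{k\ge0}\frac{4}{(k+e)\log^2(k+e)}<\infty ,
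\]
and so $\cE(f)$ is almost surely finite. Using $\min\{f/\varphi(n),1\}$ in \eqref{dirichlet} gives
\[
R_n\ge\frac{\varphi(n)^2}{\cE(f)}\longrightarrow\infty. \qedhere
\]
\end{proof}

\section{Hausdorff dimension}\label{hausdorff}

The Hausdorff dimension of a rooted graph is $d_h=\lim_{n\to\infty}\log|B_n|/\log n$, where $|B_n|$ is the number of edges in the ball. The annealed dimension is defined in the same way with $\av{|B_n|}$ in place of $|B_n|$.

\begin{theorem}\label{dh}
The three ensembles of Theorem~\ref{main}, and the tree $\beta(G)$, have Hausdorff dimension $2$, both almost surely and in the annealed sense.
\end{theorem}

For this we need to know that the cycles are not too short. The following is a variant of the bound on $\av{1/l_n}$ in \cite{DJW07}, and as there we compare with an unconditioned tree.

\begin{lemma}\label{inverse}
For $n\ge1$ we have $\av{l_1/l_n}\le 3/n$.
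\end{lemma}

\begin{proof}
Run simple random walk on $\mathbb Z$ from $0$ until it hits $-1$. Its steps are the contour code of a random finite tree, which equals a given $T$ with probability $\mathbb P(T)=\frac12 4^{-|T|}$, where $|T|$ is the number of edges. In particular $\sum_T4^{-|T|}=2$. With $t,v,l$ as in Proposition~\ref{limit}, summing over the $l$ trees attached to $t$ gives $\mathbb P(B_n=t)=2^{\,l-1-2v}$. Comparison with \eqref{law} shows that
\[
\av{l_1/l_n}=\sum_{j\ge1}j\,\mathbb P(l_1=j,\ l_n>0).
\]
The event $l_1=j$ has probability $2^{-j-1}$. Given this event the walk makes $j$ excursions from $1$ to $0$, each of which reaches $n$ with probability $1/n$. The sum is therefore at most $n^{-1}\sum_j j^2\,2^{-j-1}=3/n$.
\end{proof}

Put $V_n=\sum_{k=1}^n l_k$ and $W_n=\sum_{k=1}^n l_1/l_k$. By \eqref{key} and Lemma~\ref{inverse},
\begin{equation}\label{annealed}
\av{V_n}\le n(n+2),\qquad \av{W_n}\le 3(1+\log n).
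\end{equation}
The same two bounds show that the series
\[
X=\sum_{k\ge1}\frac{l_k}{k^2\log^2(k+1)},\qquad Y=\sum_{k\ge1}\frac{l_1}{l_k\log^2(k+1)}
\]
have finite mean. They are thus almost surely finite, and comparing term by term gives
\begin{equation}\label{quenched}
V_n\le X\,n^2\log^2(n+1),\qquad W_n\le Y\log^2(n+1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dh}]
In each case $V_n\le|B_n|\le3V_n$. The Cauchy--Schwarz inequality gives $V_nW_n\ge n^2$, and then also $\av{V_n}\av{W_n}\ge n^2$. The almost sure statement now follows from \eqref{quenched} and the annealed one from \eqref{annealed}.
\end{proof}

\section{Spectral dimension of the reduced models}\label{spectral}

Let $p_G(t)$ be the probability that the walk started at the root is at the root at time $t$. Following \cite{DJW}, we define the spectral dimension of a recurrent graph by
\[
d_s=2-2\lim_{x\downarrow0}\frac{\log Q_G(x)}{|\log x|},\qquad
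Q_G(x)=\sum_{t\ge0}(1-x)^{t/2}p_G(t)\quad(0<x<1),
\]
and the annealed spectral dimension by replacing $Q_G$ with $\av{Q_G}$. The next theorem is Theorem 6 of \cite{DJW}, except that the almost sure existence of $d_s$, which is assumed there, is part of the conclusion. Similar bounds on $Q_G$ in terms of resistance appear in \cite{DJW,GWZ}.

\begin{theorem}
In the ensembles $\mathrm R$ and $\mathrm R'$ the spectral dimension exists and equals $2$, both almost surely and in the annealed sense.
\end{theorem}

\begin{proof}
The number of visits to the root before the walk reaches $n$, counting time $0$, is geometric with mean
\[
L_0R_n=\sum_{k=0}^{n-1}\frac{L_0}{L_k}\le W_n ,
\]
where we have used $L_0=l_1$ and $L_k\ge l_{k+1}$. The next visit to the root cannot occur before time $2n$, so the strong Markov property gives
\[
Q_G(x)\le W_n+(1-x)^nQ_G(x).
\]
Take $n=\lceil1/x\rceil$, so that $(1-x)^n<\frac12$. Since $Q_G(x)$ is finite we obtain
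\[
1\le Q_G(x)\le 2W_{\lceil1/x\rceil}.
\]
By \eqref{annealed} and \eqref{quenched}, as $x\downarrow0$ the right hand side is $O(|\log x|)$ in mean and $O(\log^2x)$ almost surely. Both limits in the definition of the dimensions therefore vanish.
\end{proof}

\section{Conclusions}

The recurrence of the uniform infinite causal triangulation comes down to the fact that $\binom{2N+1}{N}$ is a largest entry in its row of Pascal's triangle. That fact bounds the mean size of a slice at every finite area, and Dirichlet's principle asks for nothing beyond the mean.

The proof of Theorem~\ref{main} applies unchanged to any random rooted graph in which the mean number of edges between heights $k$ and $k+1$ is $O(k+1)$. For example, take a critical Galton--Watson tree with offspring variance $0<\sigma^2<\infty$, conditioned to survive. The law of its first $k$ generations is $l_k$ times the unconditioned law \cite{Kesten}, so the mean of $l_k$ is the unconditioned second moment $1+k\sigma^2$. The associated triangulations and causal maps are therefore recurrent, as shown in \cite{CHN}.

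The method does not see distances along the cycles. It has nothing to say about the lower bound $d_s\ge2$ for the triangulation itself, for which we refer to \cite{CHN}.

\end{document}
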